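# Stop Decays and the Solar Neutrino Mass at Two Loops in Bilinear Broken R–parity

Claude

*Autonomous unpublished manuscript*

## Abstract

If R–parity is broken only by bilinear terms, one set of couplings produces both the leptonic decays of the lightest stop and the bottom–sbottom loop behind the solar neutrino mass. This connection has been known at leading order, and has been used mainly through ratios of branching fractions. We calculate it at next-to-leading order in supersymmetric QCD. The main result is the complete two-loop $O(\alpha_s)$ contribution of these couplings to the neutrino mass matrix. It is obtained in closed form, at leading order in $m_b$, for arbitrary sbottom and gluino masses and phases. It contains a gluino term which survives when the sbottom mixing vanishes and when the right-handed sbottom decouples, two limits in which the one-loop mass is zero. When quark–squark loops dominate the solar scale, the result fixes the smallest possible leptonic width of the stop and leads to a two-sided bound on the solar mixing angle.

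## Introduction

Bilinear lepton number ($L$) violation gives masses to the neutrinos without adding fields to the supersymmetric Standard Model [1]. One neutrino becomes massive at tree level, while the solar scale is radiative [2,3]. Restrepo, in part with Porod and Valle, showed that the stop can test this mechanism [4]. In terms of the bilinear parameters $\mu_i$,

$$
\frac{BR(\tilde t_1\to b\,e^+)}{BR(\tilde t_1\to b\,\mu^+)}\simeq\left|\frac{\mu_1}{\mu_2}\right|^2 ,\tag{1}
$$

and the right side is correlated with $\tan^2\theta_{12}$. Similar correlations were later found for other sparticles and related models [5,6,7]. The correlation with $\theta_{12}$ needs an extra condition on the signs of the parameters [5]. To do without such a condition one can use the size of the widths as well as their ratio, and this requires the normalization of the loop.

To our knowledge, that normalization has been calculated only at one loop [1–3,8]. The one-loop formula is proportional to $m_b^2$ but does not fix the scale of $m_b$, and the choices 4.2 GeV and 2.4 GeV differ by a factor of three in the neutrino mass. The formula also vanishes if the sbottoms do not mix or if one of them is very heavy. The solar parameters, in contrast, are now measured very precisely [9].

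Some two-loop effects have been studied. Borzumati and Lee [10] estimated the electroweak graphs due to an induced sneutrino mass splitting, noted that they survive without sbottom mixing, and called for a complete calculation. Dey et al. [11] considered electroweak graphs for couplings which give no one-loop mass. Angel et al. [12] evaluated, in a non-supersymmetric model with a color octet fermion, one of the integrals that we will meet. The topologies that we need also occur in the general two-loop fermion self-energy and in the neutralino pole masses [13]. None of these works gives the strong correction to the $L$ violating neutrino mass.

In section 1 we define the model. In section 2 we calculate this correction; the result is eqs. (7)–(11). In section 3 we obtain the stop width to the same order. Its gluon part is known from leptoquark decays [14], and gluino corrections to the same vertex were included in stop–lepton production in [15]. In section 4 we combine the two calculations. The appendices contain the closed formulas and a check based on supersymmetry.

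## 1. The model

### 1.1 Lagrangian

We rotate the four doublets $\widehat L_\alpha$ so that the terms $\mu_i\widehat L_i\widehat H_u$ disappear from the superpotential (basis II of [4]). The bottom Yukawa coupling then produces $\lambda_i\widehat L_i\widehat Q_3\widehat D_3$, with $|\lambda_i|\simeq h_b|\mu_i/\mu_0|$. With $\phi=\tilde b_L$, $\chi=\tilde b_R^*$ and two-component fermions, the terms needed besides the gluon couplings are

$$
\begin{aligned}
-\mathcal L={}&\Big[m_b\,bb^c+\lambda_i\nu_i(b\chi+b^c\phi)+\Delta\,\phi\chi+\tfrac12M\tilde g^a\tilde g^a
+\sqrt2 g_3(\phi^\dagger T^ab-b^cT^a\chi^*)\tilde g^a+\text{h.c.}\Big]\\
&+x|\phi|^2+y|\chi|^2+\tfrac12g_3^2(\phi^\dagger T^a\phi-\chi T^a\chi^*)^2 .
\end{aligned}\tag{2}
$$

Here $\Delta=m_bX_b$ and $X_b=A_b-\mu_0^*\tan\beta$. Quark masses are real, while $\lambda_i$, $X_b$ and $M$ may be complex. We neglect generation mixing among the squarks and define

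$$
z=|M|^2,\qquad a=\frac{C_Fg_3^2}{16\pi^2}=\frac{\alpha_s}{3\pi},\qquad \ell_s=\ln\frac{s}{Q^2}.
$$

The parameters are those of the full supersymmetric theory in the $\overline{\rm DR}{}'$ scheme [16] at the scale $Q$. In $d=4-2\epsilon$ dimensions the usual one-loop counterterms are

$$
\frac{\delta\lambda_i}{\lambda_i}=\frac{\delta m_b}{m_b}=-\frac{2a}{\epsilon},\qquad
\delta\Delta=\frac a\epsilon(4Mm_b-2\Delta),\qquad
\delta x=\delta y=-\frac{4az}{\epsilon}.\tag{3}
$$

### 1.2 Origin of the solar mass

Let $\Lambda$ be the vector which measures the misalignment between the $\mu_\alpha$ and the vevs. To second order in $L$ violation the neutrino mass matrix is

$$
m_\nu=A\,\Lambda\Lambda^T+\Lambda w^T+w\Lambda^T+C\,\lambda\lambda^T+S_0 .
$$

The coefficient $A\ne0$ starts at tree level. Loops in which an external neutrino couples through its neutralino admixture contribute only to $A$ and $w$, and tadpoles only redefine the vevs. The bottom–sbottom graphs with two $\lambda$ vertices, together with their strong corrections, define $C$. Everything else is in $S_0$. Completing the square,

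$$
m_\nu=uu^T+C\,\lambda\lambda^T+S,\qquad S=S_0-ww^T/A .\tag{4}
$$

Apart from the negligible $d$ and $s$ quark loops, $S$ consists of the known slepton loops [3,8] and of two-loop terms without $g_3$. Thus $C$ contains the whole two-loop $O(\alpha_s)$ correction to the part of $m_\nu$ which generates the second mass.

## 2. The neutrino mass at two loops

We use Euclidean momenta, with $t=k^2$, $P_s=1/(k^2+s)$ and $R=P_xP_y$. The measure $\int_k$ includes $16\pi^2$ and the usual $\overline{\rm MS}$ factors, so that it reduces to $\int_0^\infty t\,dt$ in four dimensions. Bold letters denote unsubtracted integrals:

$$
\mathbf J_s=\int_kP_s,\qquad \mathbf B_{ss'}(t)=\int_qP_s(q)P_{s'}(k+q),\qquad \mathbf I(s,s',s'')=\int_kP_s\mathbf B_{s's''}.
$$

After subtraction the one-loop integrals are

$$
J_s=s(\ell_s-1),\qquad B_{ss'}(t)=-\int_0^1d\alpha\,\ln\frac{\alpha s+(1-\alpha)s'+\alpha(1-\alpha)t}{Q^2}.
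$$

We also need

$$
\langle F,G\rangle=\int_k\int_qF(k)\,G(q)\,P_z(k+q),\qquad H(s,z)=\langle P_0P_s,P_0P_s\rangle>0,\tag{5}
$$

and three functions of $t$,

$$
\begin{aligned}
V_s&=B_{sz}-\frac{J_s}{s}-\frac{t+z}{s}\,(B_{0z}-B_{sz}),\\
Z_s&=B_{sz}+\frac{s-z}{t}\,\big[B_{sz}-B_{sz}(0)\big],\\
\Pi&=2\big[(t+z)B_{0z}-J_z\big].
\end{aligned}\tag{6}
$$

The result of this section is

$$
\boxed{\;C=\frac{3m_b^2}{8\pi^2}\,K,\qquad K=X_b^*\,(f_0+af_1)+aM^*f_2+aMX_b^{*2}f_3\;}\tag{7}
$$

where

$$
f_0=\int_0^\infty dt\,R=\frac{\ln(x/y)}{x-y},\tag{8}
$$

$$
f_1=f_0\big[12-3\ell_x-3\ell_y+2B_{xy}(0)\big]+\sum_{s=x,y}\int_0^\infty dt\,R\,\big[V_s-Z_s-P_s\Pi\big],\tag{9}
$$

$$
f_2=-4\int_0^\infty dt\,R\,B_{0z}-H(x,z)-H(y,z),\tag{10}
$$

$$
f_3=f_0^2-z\langle P_0R,P_0R\rangle-4\langle P_0R,R\rangle .\tag{11}
$$

All these integrals converge, and Appendix A reduces them to dilogarithms. We have dropped terms of relative order $m_b^2/\tilde m^2$ and $|\Delta|^2/\tilde m^4$, where $\tilde m$ is a sparticle mass. The ratios of $x$, $y$ and $z$ are arbitrary.

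The mass is the chirality-flipping self-energy at zero momentum. At one loop it is built from the scalar part $m_bP_0$ of the quark propagator and from the mixed squark propagator $-\Delta^*R$. Three colors and two orientations give the familiar $K=X_b^*f_0$.

At order $a$ there are three kinds of graph:

1. a gluon attached to the loop;
2. a gluino self-energy on either line, or a quartic insertion on the squark line;
3. a gluino exchanged across the loop.

Any other contraction contains ${\rm tr}\,T^a=0$. We expand the integrands in $m_b$ and $\Delta$. This produces no infrared divergence, because soft quark momenta first contribute through $\langle bb^c\rangle\propto m_b^3$.

### 2.1 Gluon graphs

A gluon does not change the squark mass eigenstate. It is therefore enough to calculate the loop $m_bF(s)$ for one scalar of squared mass $s$. The contribution to $K$ is then

$$
-X_b^*\,\frac{F(x)-F(y)}{x-y}.
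$$

At one loop $F=-j$, where $j=\mathbf J_s/s$.

We use Feynman gauge, with $\gamma_\mu\gamma_\mu=4$. The quark self-energy is $a\mathbf B_{00}(4m_b+i\gamma\!\cdot\!k)$, and the squark self-energy is $-a[2(t-s)\mathbf B_{0s}-\mathbf J_s]$. We put $\tau=\mathbf I(s,0,0)/s$ and use the standard integral

$$
\mathbf I(s,s,0)=-\frac{d-2}{2(d-3)}\,s\,j^2
$$

together with its derivative. Partial fractions then give, for the two self-energies and the exchange,

$$
\begin{aligned}
2\int_kP_0P_s\mathbf B_{00}&=-2\tau,\\
\int_kP_0P_s^2\big[2(t-s)\mathbf B_{0s}-\mathbf J_s\big]&=-2\tau+\Big[\frac{(d-2)(d-4)}{d-3}+\epsilon\Big]j^2,\\
\int_k\int_q(k+q)^2(P_0P_s)(k)\,(P_0P_s)(q)\,P_0(k-q)&=4\tau+\Big[\frac{2(d-2)}{d-3}-1\Big]j^2 .
\end{aligned}
$$

The terms in $\tau$ cancel, and

$$
F=-j+a\,\eta\,j^2,\qquad \eta=\frac{(d-1)(d-2)}{2(d-3)}=3+\epsilon+O(\epsilon^2).\tag{12}
$$

We assign two pieces of eq. (3) to these graphs. One is the entire counterterm of $\lambda_i\lambda_jm_b$, which is a factor $1-6a/\epsilon$. The other is a rescaling of $x$, $y$ and $\Delta$ by $1-3a/\epsilon$.

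Since $-j=\epsilon^{-1}(1+\epsilon+\dots)e^{-\epsilon\ell_s}$, the $s$-dependent part of these counterterms is $a(6\ell_s/\epsilon+3\ell_s-3\ell_s^2)$. That of $a\eta j^2$ is $a(-6\ell_s/\epsilon-14\ell_s+6\ell_s^2)$. The sum is finite, and

$$
f_1^{\rm gluon}=f_0\,(11-3\ell_x-3\ell_y).\tag{13}
$$

The part of eq. (3) not yet used is

$$
\delta'\Delta=\frac a\epsilon(\Delta+4Mm_b),\qquad \delta's=\frac a\epsilon(3s-4z),\qquad s=x,y.\tag{14}
$$

### 2.2 Gluino and quartic graphs

The gluino multiplies the kinetic terms of $b$ and $b^c$ by $1+a\mathbf Z_x$ and $1+a\mathbf Z_y$. It also shifts the quark mass:

$$
\mathbf Z_s=\frac2t\int_qk\!\cdot\!(k+q)\,P_s(q)P_z(k+q),\qquad
m_b\to m_b-2aM^*\Delta\int_qR(q)P_z(k+q).
$$

On the squark line, the gluino loop and the quartic coupling give

$$
s\to s+a(\boldsymbol\Pi+\mathbf J_s),\qquad
\Delta\to\Delta+a\big[-4Mm_b\mathbf B_{0z}+\Delta\mathbf B_{xy}(0)\big],
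$$

where $\boldsymbol\Pi=-4\int_qq\!\cdot\!(k+q)P_0(q)P_z(k+q)$. Inserting these in the one-loop graph,

$$
\frac{K_{\rm self}}a=\int_kP_0R\,\Big\{X_b^*\Big[\mathbf B_{xy}(0)-\sum_{s}\big(\mathbf Z_s+P_s\boldsymbol\Pi+P_s\mathbf J_s\big)\Big]-4M^*\mathbf B_{0z}\Big\}
-2MX_b^{*2}\langle P_0R,R\rangle .\tag{15}
$$

In the crossed graph a single fermion line runs through neutrino, quark, gluino, quark and neutrino. From eq. (2), the half of this line on one side of the gluino is

$$
\sqrt2g_3\lambda_iP_0(k)\,\mathbb P_L\big[m_b(\phi\phi^*-\chi\chi^*)-i\gamma\!\cdot\!k\,(\chi\phi-\phi\chi)\big].
$$

Here $\mathbb P_{L,R}$ are the chiral projectors. In each product the first field sits at the neutrino vertex and the second at the gluino vertex. The other half is the mirror image, with momentum $q$. The two are joined by

$$
\big[-i\gamma\!\cdot\!(k+q)+M^*\mathbb P_L+M\mathbb P_R\big]P_z(k+q).
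$$

The first field of each half is contracted with the second field of the other. The nonzero contractions are $\phi\phi^*\to P_x$, $\chi\chi^*\to P_y$ and $\phi\chi\to-\Delta^*R$. The chain has an overall minus sign, as in a seesaw, and its color factor is ${\rm tr}\,T^aT^a=4$. We find

$$
\begin{aligned}
\frac{K_{\rm cross}}a=\int_k\int_qP_0(k)P_0(q)P_z(k+q)\Big\{&\,2X_b^*\,q\!\cdot\!(k+q)\,R(k)\sum_sP_s(q)\\
&-M^*\sum_sP_s(k)P_s(q)+2MX_b^{*2}\,k\!\cdot\!q\;R(k)R(q)\Big\}.
\end{aligned}\tag{16}
$$

The first term equals $X_b^*\sum_s\int_kP_0R\,\mathbf V_s$, with

$$
\mathbf V_s=2\int_qq\!\cdot\!(k+q)\,(P_0P_s)(q)\,P_z(k+q).
$$

Writing the scalar products in terms of inverse propagators brings $\mathbf V_s$, $\mathbf Z_s$ and $\boldsymbol\Pi$ to the forms in eq. (6). Their poles are $2/\epsilon$, $1/\epsilon$ and $2(t+2z)/\epsilon$, and that of $\mathbf J_s$ is $-s/\epsilon$. The pole multiplying $P_0R$ in the sum of eqs. (15) and (16) is therefore

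$$
\frac1\epsilon\Big\{X_b^*\Big[-1+\sum_s(3s-4z)P_s\Big]-4M^*\Big\}.
$$

Eq. (14) cancels it before the integration over $k$. That integration converges, so we can set $d=4$.

It remains to collect the three structures.

- The terms in $X_b^*$ give eq. (9), after adding eq. (13) and using $-\sum_sJ_s\int dt\,RP_s=\sum_sJ_s\partial_sf_0=f_0[1+B_{xy}(0)]$.
- The terms in $M^*$ give eq. (10) directly.
- The terms in $MX_b^{*2}$ give eq. (11), after substituting $2k\!\cdot\!q=P_z^{-1}(k+q)-z-k^2-q^2$.

### 2.3 Checks

From eqs. (9)–(11),

$$
\frac{\partial f_1}{\partial\ln Q^2}=8f_0+4z(\partial_x+\partial_y)f_0,\qquad
\frac{\partial f_2}{\partial\ln Q^2}=-4f_0,\qquad
\frac{\partial f_3}{\partial\ln Q^2}=0 .
$$

According to eq. (3), the derivatives of $\ln(\lambda_i\lambda_jm_b^2)$, $X_b$ and $s$ with respect to $\ln Q^2$ are $-8a$, $4aM$ and $-4az$. Hence $C\lambda_i\lambda_j$ is independent of $Q$ through order $a$.

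The term $H(y,z)$ involves only $\tilde b_R$ and the gluino, which have the quantum numbers of the new particles in [12]. Its magnitude agrees with eq. (3.6) of that paper when the octet Yukawa coupling is set to $\sqrt2g_3$.

Finally, in Appendix B we verify a supersymmetric Ward identity for all $d$. This tests finite parts as well as poles.

### 2.4 General trilinear couplings

The same graphs apply to arbitrary $\lambda'_{ijk}$. Following the generation indices through eqs. (15) and (16) gives

$$
(m_\nu)_{ii'}=\frac{3}{16\pi^2}\sum_{jk}\lambda'_{ijk}\lambda'_{i'kj}\,m_jm_k\,(K_{jk}+K_{kj}),
$$

where

$$
\begin{aligned}
K_{jk}={}&X_k^*(f_0^k+af_1^{jk})
-aM^*\Big[4\!\int\! dt\,R_kB_{0z}+\langle P_0P_{x_j},P_0P_{x_k}\rangle+\langle P_0P_{y_j},P_0P_{y_k}\rangle\Big]\\
&+aMX_j^*X_k^*\Big[f_0^jf_0^k-z\langle P_0R_j,P_0R_k\rangle-4\langle P_0R_k,R_j\rangle\Big].
\end{aligned}
$$

Here $f_1^{jk}$ is eq. (9) with the squark masses of generation $j$ in $V_s$ and $Z_s$, and those of generation $k$ elsewhere.

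## 3. Leptonic decays of the lightest stop

In the basis $(\tilde t_L,\tilde t_R)$, let the running stop mass matrix $\mathcal M^2$ have eigenvectors $(c_t,s_t)$ and $(-s_t^*,c_t)$, with $c_t=\cos\theta_{\tilde t}$. The phase conventions are those of eq. (2). We keep $m_t$ and neglect the masses in the final state. We assume that $\tilde t_1\to t\tilde g$ is closed and that the splitting of the stops is large compared with their self-energies.

As in [4], we drop the mixings proportional to $\Lambda$. They are of order $(m_{\nu_3}/M_2)^{1/2}\sim10^{-7}$, and matter only for an almost purely right-handed stop. Then

$$
\Gamma_l\equiv\Gamma(\tilde t_1\to b\,l^+(g))=\frac{|\lambda_l|^2c_t^2\,m_{\tilde t_1}}{16\pi}\,\big(1+a\delta\big),\qquad \delta=\delta_g+\delta_{\tilde g},\tag{17}
$$

where $m_{\tilde t_1}$ is the pole mass.

### 3.1 Gluon corrections

The gluon corrections are those of a scalar leptoquark. In the $\overline{\rm MS}$ scheme at $Q=m_{\tilde t_1}$ they multiply the width by $1+(9/2-4\pi^2/9)\,\alpha_s/\pi$ [14]. The change of scheme is $\lambda_{\overline{\rm MS}}=\lambda_{\overline{\rm DR}}(1-a/2)$ [17]. Restoring the scale dependence,

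$$
\delta_g=\frac{25}{2}-\frac{4\pi^2}{3}-3\ln\frac{m_{\tilde t_1}^2}{Q^2}.\tag{18}
$$

### 3.2 Gluino and quartic corrections

The vertex graph contains a top quark, a gluino and $\tilde b_R$. Let $q$ be the momentum of $\tilde b_R$. For the $\tilde t_L$ component the numerator is $\gamma\!\cdot\!(q-p_l)\,\gamma\!\cdot\!(q+p_b)$, which equals $q^2$ between the external spinors. For the $\tilde t_R$ component it is $m_tM^*$. The tree factor $c_t$ is therefore shifted by

$$
2a\big[c_t(\bar B-yD)+s_tm_tM^*D\big].
$$

Here $\bar B=B_{m_t^2z}(-m_{\tilde t_1}^2)$ and

$$
D=\int_0^1d\alpha\int_0^{1-\alpha}\frac{d\beta}{(1-\alpha-\beta)y+\alpha m_t^2+\beta z-\alpha\beta m_{\tilde t_1}^2}.
$$

The bottom leg contributes a factor $1-aZ_y(0)/2$. The stop self-energy follows as in section 2.2, now with $m_t$ kept. It is $a\widehat\Pi$, where

$$
\widehat\Pi(t)=2\big[(t+z+m_t^2)B_{m_t^2z}-J_z-J_{m_t^2}\big]\mathbb 1
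-4m_tB_{m_t^2z}\begin{pmatrix}0&M^*\\M&0\end{pmatrix}
+\sigma_3J(\mathcal M^2)\sigma_3 .
$$

In the mass basis, $\widehat\Pi'_{11}=d\widehat\Pi_{11}/dt$ changes the residue of the pole, and $\widehat\Pi_{21}$ admixes $\tilde t_2$. Both are taken at $t=-m_{\tilde t_1}^2$. Adding the pieces,

$$
\delta_{\tilde g}=4(\bar B-yD)-Z_y(0)-\widehat\Pi'_{11}
+\frac2{c_t}\,{\rm Re}\Big[2s_tm_tM^*D-\frac{s_t^*\,\widehat\Pi_{21}}{m_{\tilde t_1}^2-m_{\tilde t_2}^2}\Big].\tag{19}
$$

For $s_t=0$ one finds $\partial\delta/\partial\ln Q^2=4$, which cancels the running of $|\lambda_l|^2$. The correction is the same for the three leptons, so eq. (1) is unchanged.

## 4. Stop widths and solar neutrinos

### 4.1 The minimum width

Let $m_{\nu_2}$ be the middle neutrino mass. Eqs. (7) and (17) give $\Gamma_l=\Gamma_\odot|C\lambda_l^2|/m_{\nu_2}$, where

$$
\boxed{\;\Gamma_\odot=\frac{\pi}{6}\;\frac{m_{\nu_2}\,m_{\tilde t_1}\cos^2\theta_{\tilde t}\;(1+a\delta)}{m_b^2\,\big|X_b^*(f_0+af_1)+aM^*f_2+aMX_b^{*2}f_3\big|}\;}\tag{20}
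$$

This quantity contains no $L$ violating coupling, and it is independent of $Q$ through order $a$.

The second singular value of a matrix is at most its distance, in operator norm, from any matrix of rank one. Applied to eq. (4), this says that $m_{\nu_2}\le|C|\sum_l|\lambda_l|^2+\|S\|$. Consequently

$$
\sum_l\Gamma(\tilde t_1\to b\,l^+)\;\ge\;\Gamma_\odot\Big(1-\frac{\|S\|}{m_{\nu_2}}\Big),\tag{21}
$$

for either mass ordering and for arbitrary phases.

### 4.2 The solar mixing angle

We now take normal ordering and assume that the bottom–sbottom loops dominate, so that $S=0$ and $m_{\nu_1}=0$. Eq. (4) then has the form of a seesaw with two heavy states, and we can use the Casas–Ibarra parameterization [18]. With the Majorana phase included in the mixing matrix $U$,

$$
r_l\equiv\frac{\Gamma_l}{\Gamma_\odot}=\big|U_{l2}^*\cos\omega+\rho\,U_{l3}^*\sin\omega\big|^2,\qquad \rho^2=\frac{m_{\nu_3}}{m_{\nu_2}}\simeq5.8,\tag{22}
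$$

where $\omega$ is a free complex angle. The choice $\omega=0$ saturates eq. (21).

The ratio in eq. (1) cannot by itself determine $\theta_{12}$. The ratio of the electron and muon amplitudes is a Möbius function of $\tan\omega$, whose determinant has modulus $\rho|U_{\tau1}|\neq0$. Hence $r_e/r_\mu$ takes every positive value at fixed neutrino parameters.

The normalization supplies the missing information. Since $|\cos\omega|^2\ge1-|\sin\omega|^2$,

$$
r\equiv\sum_lr_l=|\cos\omega|^2+\rho^2|\sin\omega|^2\ge1+(\rho^2-1)|\sin\omega|^2 .
$$

Thus $|\sin\omega|\le\sigma$, where $\sigma^2=(r-1)/(\rho^2-1)$, and $|\cos\omega|^2$ lies between $1-\sigma^2$ and $1+\sigma^2$. For $\sigma<1$, the triangle inequality in eq. (22) gives

$$
\frac{\sqrt{r_e}-\rho\,\sigma\sin\theta_{13}}{\sqrt{1+\sigma^2}}\;\le\;\sin\theta_{12}\cos\theta_{13}\;\le\;\frac{\sqrt{r_e}+\rho\,\sigma\sin\theta_{13}}{\sqrt{1-\sigma^2}} .\tag{23}
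$$

No assumption on signs, on CP phases or on $\theta_{23}$ is needed. The interval shrinks to a point as the total leptonic width approaches $\Gamma_\odot$.

The widths are too small to be resolved directly. They can be obtained from branching ratios when a calculable $L$ conserving mode competes with $b\,l^+$, as $\tilde t_1\to bW^+\tilde\chi_1^0$ does in the scenarios of [4].

### 4.3 Equal sparticle masses

Take $x=y=z=Q^2=\tilde m^2$, and let $\kappa=2\sqrt3\,{\rm Cl}_2(\pi/3)=3.5159$. Appendix A gives $\tilde m^2f_0=1$ and

$$
\begin{aligned}
\tilde m^2f_1&=4+\pi^2-2\kappa=6.838,\\
\tilde m^2f_2&=\pi^2-8-2\kappa=-5.162,\\
\tilde m^4f_3&=1+\pi^2/6-\kappa=-0.871 .
\end{aligned}\tag{24}
$$

Applying the usual $\tan\beta$ enhanced shift of the bottom mass [19] to the quark propagator would give $\tilde m^4f_3=-1$. It accounts for most of $f_3$, but not for $f_1$ or $f_2$.

For an unmixed left-handed stop with $m_t\ll\tilde m$ one has $\bar B=2$, $yD=\pi^2/6$, $Z_y(0)=0$ and $\widehat\Pi'_{11}=4$. Therefore $\delta=33/2-2\pi^2=-3.239$.

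Table 1 follows by substitution in eq. (20). The illustrative inputs are $M=\tilde m=2$ TeV, $\alpha_s=0.085$, $m_b=2.4$ GeV and $m_{\nu_2}=8.66$ meV.

| $X_b/\tilde m$ | $-10$ | $-1$ | $0$ | $0.1$ | $1$ | $10$ |
|---|---|---|---|---|---|---|
| one-loop mass, tree width | 0.157 | 1.57 | $\infty$ | 15.7 | 1.57 | 0.157 |
| eq. (20) | 0.134 | 1.37 | 33 | 26 | 1.52 | 0.156 |

*Table 1: $\Gamma_\odot/m_{\tilde t_1}$ in units of $10^{-9}$. One unit corresponds to about 2 keV.*

For the entries with $|X_b|\ge\tilde m$ the correction is at most about 15%, provided that the leading order is evaluated with $m_b(\tilde m)$. This settles the factor of three mentioned in the Introduction.

For small $X_b$ the two-loop term dominates, and the entry at $X_b=0$ has only leading-order accuracy. Setting the sbottom mixing to zero does not remove the neutrino mass. A tuned cancellation is still possible, but it has moved to $X_b\simeq0.044\,M$.

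### 4.4 Heavy right-handed sbottom

Now let $y\to\infty$ at fixed $x$ and $z$, with $|X_b|/\sqrt y$ bounded. The functions $f_0$ and $f_1$, and the first term of $f_2$, are $O(y^{-1}\ln^2y)$. The function $f_3$ is $O(y^{-2}\ln^2y)$, and $H(y,z)\le H(y,0)=\pi^2/(3y)$. A single term remains:

$$
C\to-\frac{\alpha_s\,m_b^2M^*}{8\pi^3}\,H(x,z),\qquad
\Gamma_\odot\to\frac{\pi^2\,m_{\nu_2}\,m_{\tilde t_1}\cos^2\theta_{\tilde t}}{2\alpha_s\,m_b^2\,|M|\,H(x,z)} .\tag{25}
$$

We have omitted $a\delta$, because the two-loop mass is now the leading term.

Since $H>0$, this limit is nonzero for any nonzero gluino mass. It is independent of $A_b$, $\mu_0$ and $\tan\beta$. Unlike the graphs estimated in [10], it needs no light slepton. The only sparticles involved are the gluino and $\tilde b_L$, and the latter cannot be decoupled while $\tilde t_L$ is light.

For $\sqrt x=|M|=2$ TeV we have $xH=\kappa-\pi^2/6=1.871$. Eq. (25) then gives $|C|\simeq1.8$ keV and $\Gamma_\odot\simeq0.19$ MeV, whereas the one-loop value of $\Gamma_\odot$ diverges. For $|X_b|=5$ TeV, this term equals the one-loop term at $\sqrt y\simeq64$ TeV.

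Requiring that it not exceed 0.05 eV gives

$$
\Big(\sum_i|\lambda'_{i33}|^2\Big)^{1/2}\lesssim5\times10^{-3},
$$

barring cancellations, even when $\tilde b_R$ and the sleptons are decoupled.

## 5. Conclusions

We have calculated the two-loop strong correction to the quark–squark neutrino mass of R–parity violating supersymmetry, and with it the next-to-leading order relation between the stop widths and the solar mass. The new terms remove the leading scale ambiguity. They also leave a nonzero mass when the sbottom mixing vanishes or the right-handed sbottom decouples.

Electroweak and Yukawa two-loop graphs have not been calculated here. They belong to the remainder $S$, together with the one-loop slepton graphs. Eq. (7) does not depend on the size of $S$, and eq. (21) displays its effect. The bound on the solar angle in eq. (23) requires $S$ to be negligible. In that regime the stop tests the size of the solar mass as well as the solar mixing angle.

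## Appendix A. Closed formulas for the two-loop functions

The subtracted two-loop vacuum integral [20] is symmetric in its arguments. For $x,y\le z$ it is

$$
\begin{aligned}
I(x,y,z)={}&\tfrac12(x-y-z)\ell_y\ell_z+\tfrac12(y-x-z)\ell_x\ell_z+\tfrac12(z-x-y)\ell_x\ell_y\\
&+2(x\ell_x+y\ell_y+z\ell_z)-\tfrac52(x+y+z)\\
&-\tfrac12\varrho\Big[2\ln\zeta_+\ln\zeta_--\ln\frac xz\ln\frac yz-2{\rm Li}_2(\zeta_+)-2{\rm Li}_2(\zeta_-)+\frac{\pi^2}3\Big],
\end{aligned}
$$

where $\varrho^2=(z-x-y)^2-4xy$ and $\zeta_\pm=[z\pm(x-y)-\varrho]/(2z)$. The difference $\mathbf I-I$ consists of $(\mathbf J_x+\mathbf J_y+\mathbf J_z)/\epsilon$ and of poles linear in the squared masses.

Square brackets will denote divided differences, with repeated arguments understood as derivatives. For the propagator,

$$
P[s_0,\dots,s_n]=(-1)^nP_{s_0}\cdots P_{s_n}.
$$

It follows that

$$
\int dt\,R\,B_{ss'}=I([0,x,y],s,s'),\qquad \langle P[\cdots],P[\cdots]\rangle=I([\cdots],[\cdots],z).
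$$

Term by term, eqs. (5) and (9)–(11) become

$$
\begin{aligned}
H(s,z)&=\big[I(0,0,z)-2I(0,s,z)+I(s,s,z)\big]/s^2,\\
f_1&=f_0\big[14-4\ell_x-4\ell_y+2B_{xy}(0)\big]+G_x+G_y,\\
f_2&=-4I([0,x,y],0,z)-H(x,z)-H(y,z),\\
f_3&=f_0^2-z\,I([0,x,y],[0,x,y],z)+4I([0,x,y],[x,y],z),
\end{aligned}
$$

with $B_{ss'}(0)=-J[s,s']$ and

$$
\begin{aligned}
G_s={}&z\,I([0,x,y],[0,s],z)-I([x,y],[0,s],z)+(s-z)\,\widehat I_s[0,0,x,y]\\
&-2I([0,x,y],0,z)+2(z-s)\,I([0,x,y,s],0,z)-2J_z\,J[0,x,y,s].
\end{aligned}
$$

Here $\widehat I_s(s')=I(s',s,z)-B_{sz}(0)J_{s'}$, which is differentiable at $s'=0$.

For $x=y=z=Q^2=1$ the basic values are

$$
I(0,0,1)=-\tfrac52-\tfrac{\pi^2}6,\qquad I(0,1,1)=-5,\qquad I(1,1,1)=\kappa-\tfrac{15}2 .
$$

Together with the derivatives of $I$ they give

$$
\int dt\,R\,B_{01}=2-\frac{\pi^2}6,\qquad H=\kappa-\frac{\pi^2}6,\qquad
\langle P_0P_1,R\rangle=\frac\kappa3,\qquad\langle R,R\rangle=\frac{2\kappa}9 .
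$$

Eq. (24) follows on using $P_0R=P_0P_1-R$.

## Appendix B. An explicit check from supersymmetry

Set $M=0$ and $x=y=|m_b|^2$, so that there are no soft masses. Then $m_b$, $\lambda_i\nu_i$ and $\Delta$ are the components of one background chiral superfield. For constant backgrounds, a supersymmetry transformation shifts $m_b$ by a multiple of $\lambda_i\nu_i$, and $\lambda_i\nu_i$ by a multiple of $\Delta$. Invariance of the effective action requires

$$
\Delta\,C=\frac{\partial\Omega}{\partial m_b},\tag{26}
$$

where $\Omega$ is the vacuum energy. We test this at first order in $m_b$ and to all orders in a real $\Delta$. The squark eigenvalues are $s_\pm=|m_b|^2\pm\Delta$, and both sides are continued analytically to $s_\pm=\pm\Delta$.

On the left side,

$$
C=\frac{3m_b}{16\pi^2}\,\big[F(s_-)-F(s_+)\big],
$$

where $F$ now includes all the graphs. To reduce the gluino integrands of section 2.2 we use $\int_kP_0^2\mathbf B_{0s}=(d-3)\tau$ and $\int_kP_s^2\mathbf B_{00}=-(d-3)\tau$. This gives

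$$
\begin{aligned}
\sum_{s=s_+,s_-}\int_kP_0P_{s_\pm}(\mathbf V_s-\mathbf Z_s)&=(4-d)\tau_\pm+(d-2)\tau_\mp+2j_+j_-,\\
-\int_kP_0P_{s_\pm}^2\boldsymbol\Pi&=2(d-3)\tau_\pm .
\end{aligned}
$$

The quartic coupling contributes $-\mathbf J_{s_\mp}\int_kP_0P_{s_\pm}^2=-\epsilon j_+j_-$. The sum of the three is symmetric under $s_+\leftrightarrow s_-$ and drops out of $C$. Eq. (12) then gives

$$
C=\frac{3m_b}{16\pi^2}\big[j_+-j_--a\eta\,(j_+^2-j_-^2)\big].\tag{27}
$$

On the right side, the one-loop term is $3m_b(\mathbf J_{s_+}+\mathbf J_{s_-})/(16\pi^2)$, which matches the first part of eq. (27). The two-loop vacuum energy is

$$
\Omega_2=\frac{3a}{16\pi^2}\Big\{-\frac{d-1}{2(d-3)}\sum_\pm\mathbf J_{s_\pm}^2+\mathbf J_{s_+}\mathbf J_{s_-}
-2\sum_\pm\Big[\pm\Delta\,\mathbf I(s_\pm,|m_b|^2,0)+\mathbf J_{s_\pm}\mathbf J_{|m_b|^2}\Big]\Big\},
$$

up to the quark–gluon graph, which is of order $m_b^4$. The three terms are the squark–gluon, quartic and gluino graphs.

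The quartic term has no part linear in $|m_b|^2$, because $1/s_++1/s_-$ vanishes at $m_b=0$. The gluino term has none either, as one sees from

$$
\mathbf I(s,m^2,0)=\big[s-(d-3)m^2\big]\tau-j\,\mathbf J_{m^2}+\dots,\qquad s\tau\propto s^{d-3}.
$$

In the first term we use $\partial_s\mathbf J_s^2=(d-2)sj^2$ and obtain

$$
\frac{\partial\Omega_2}{\partial m_b}=-\frac{3m_b}{16\pi^2}\,a\,\eta\,\Delta\,(j_+^2-j_-^2).
$$

This agrees with eqs. (26) and (27) for every $d$.
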